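# Cellular crystals for open Richardson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara and Nakashima proved that the simple objects of the localized quiver Hecke category $\widetilde{\mathcal C}_w$ form the cellular crystal of $w$. We extend their theorem to the categories $\widetilde{\mathcal C}_{w,v}$ of all open Richardson varieties, in every symmetrizable Kac–Moody type. We also prove that these categories are rigid, split the set of simple objects along any Bruhat cover of $v$ below $w$, and determine the connected components of the crystal.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with finite index set $I$, Weyl group $W$, weight lattice $P$, dominant weights $P_+$, fundamental weights $\varpi_i$ and positive root monoid $Q_+$. Let $R$ be a quiver Hecke algebra for $\mathfrak g$, over any field and with any parameters.

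We follow the conventions of [KN]. Modules are graded and finite-dimensional, and grading shifts are ignored. We write $\operatorname{Irr}$ for the set of classes of simple objects, $M\nabla N$ for the head of $M\circ N$, and $\langle j\rangle$ for the simple $R(\alpha_j)$-module. If the space of morphisms $X\circ Y\to Y\circ X$ is one-dimensional, $\Lambda(X,Y)$ denotes its degree, and $2\widetilde\Lambda(X,Y)=\Lambda(X,Y)+(\operatorname{wt}X,\operatorname{wt}Y)$.

For an $R(\beta)$-module $M$ put $\operatorname{wt}M=-\beta$ and
$$\mathsf W(M)=\{\gamma: e(\gamma,\beta-\gamma)M\ne0\},\qquad \mathsf W^*(M)=\{\gamma: e(\beta-\gamma,\gamma)M\neq0\}.$$
Kashiwara, Kim, Oh and Park [KKOP18] introduced the monoidal categories
$$\mathcal C_w=\{M:\mathsf W(M)\subset -wQ_+\},\quad \mathcal C_{*,v}=\{M:\mathsf W^*(M)\subset vQ_+\},\quad \mathcal C_{w,v}=\mathcal C_w\cap\mathcal C_{*,v}.$$
For $v\le w$ they constructed a localization $\widetilde{\mathcal C}_{w,v}$ and a monoidal functor $\Phi:\mathcal C_{*,v}\to\widetilde{\mathcal C}_{w,v}$ [L2]. This localization categorifies the open Richardson variety, and $\widetilde{\mathcal C}_{w,e}=\widetilde{\mathcal C}_w$.

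### Previous results

Kashiwara and Nakashima [KN, §9] proved that $\operatorname{Irr}\widetilde{\mathcal C}_w$ is a connected crystal, isomorphic to $B_w=B_{i_1}\otimes\dots\otimes B_{i_\ell}$ for any reduced word of $w$. This extended finite-type results of Nakashima [N] and Kanakubo–Nakashima [KaN]. Jung–Park [JP] and Jung [J] studied twist and similarity maps on this crystal. All of these works concern $v=e$.

For general $v$, right rigidity of $\widetilde{\mathcal C}_{w,v}$ was proved in [L3]. For symmetric $R$, Bi [Bi] and Kashiwara–Kim–Oh–Park [KKOP26] constructed monoidal seeds in $\mathcal C_{w,v}$. In finite $ADE$ type, Bi obtained a monoidal categorification after localization. To my knowledge, neither a crystal theorem nor left rigidity was known for general $v$.

### New results

Fix $v\le w$ and a reduced word $(i_1,\dots,i_\ell)$ of $w$. Put
$$v_\ell=v,\qquad v_{k-1}=\min(v_k,v_ks_{i_k}).$$
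Then $v_k\le s_{i_1}\cdots s_{i_k}$, so $v_0=e$. This is the positive distinguished subexpression of [MR]. Call $k$ *free* if $v_{k-1}=v_k$. There are $d=\ell(w)-\ell(v)$ free positions $k_1<\dots<k_d$, and they define positive roots
$$\gamma_p=v_{k_p}\alpha_{i_{k_p}}.$$

Let $J=\{j\in I:s_jv>v\}$. This is exactly the set of $j$ with $\langle j\rangle\in\mathcal C_{*,v}$. A *$J$-crystal* is a crystal with weights in $P$ and operators indexed by $J$.

For a positive root $\gamma$, let $B_\gamma$ be the elementary crystal $B_j$ if $\gamma=\alpha_j$ with $j\in J$. Otherwise let $B_\gamma=\bigsqcup_{n\in\mathbb Z}T_{n\gamma}$, where $T_\lambda$ is the one-element crystal of weight $\lambda$ with all $\varepsilon_j=-\infty$. Put
$$\mathbf B=B_{\gamma_1}\otimes\dots\otimes B_{\gamma_d}.$$
Explicitly, $\mathbf B=\mathbb Z^d$, with
$$\operatorname{wt}x=-\sum_p x_p\gamma_p,\qquad \sigma_p(x)=x_p+\sum_{r<p}\langle\gamma_p^\vee,\gamma_r\rangle x_r,\qquad \varepsilon_j(x)=\max_{\gamma_p=\alpha_j}\sigma_p(x).$$
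The operator $\tilde f_j$ adds $1$ at the last position attaining this maximum, and $\tilde e_j$ subtracts $1$ at the first.

**Theorem A.** Let $v\le w$.

1. The category $\widetilde{\mathcal C}_{w,v}$ is rigid. Write $\mathcal D$ for the right dual.
2. For $j\in J$, we have $\Phi\langle j\rangle\ne0$ if and only if $s_jv\le w$. In that case, for every simple $X$, the objects
$$\widetilde F_jX=\Phi\langle j\rangle\nabla X,\qquad \widetilde E_jX=X\nabla\mathcal D\Phi\langle j\rangle$$
are simple, and $\varepsilon_j(X)=2\widetilde\Lambda(\Phi\langle j\rangle,X)/(\alpha_j,\alpha_j)$ is defined.
3. For the other $j\in J$ put $\widetilde E_j=\widetilde F_j=0$ and $\varepsilon_j=-\infty$. Then $\operatorname{Irr}\widetilde{\mathcal C}_{w,v}$ is a $J$-crystal, and there is an explicit isomorphism of crystals
$$\kappa:\operatorname{Irr}\widetilde{\mathcal C}_{w,v}\xrightarrow{\ \sim\ }B_{\gamma_1}\otimes\dots\otimes B_{\gamma_d}.$$

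For $v=e$ we have $J=I$ and $\gamma_p=\alpha_{i_p}$, and (3) is the main theorem of [KN].

**Theorem B.** Let $v'=s_\beta v\le w$ be any Bruhat cover of $v$, with $\beta>0$. Then $\mathcal C_{*,v}$ contains a unique simple module $L_\beta$ of weight $-\beta$, and $\Phi L_\beta$ is simple. There is a bijection, independent of reduced words,
$$\Theta:\operatorname{Irr}\widetilde{\mathcal C}_{w,v}\to\operatorname{Irr}\widetilde{\mathcal C}_{w,v'}\times\mathbb Z .$$
Its second component is $2\widetilde\Lambda(X,\Phi L_\beta)/(\beta,\beta)$, and it turns $X\mapsto X\nabla\Phi L_\beta$ into $(Y,n)\mapsto(Y,n+1)$.

Thus every maximal chain of the Bruhat interval $[v,w]$ parametrizes the simple objects by $\mathbb Z^d$. The case $v=e$, $\beta=\alpha_i$, $ws_i<w$ is the inductive step of [KN, §9.1].

**Theorem C.** Let $K\subset J$, and let $z$ be the largest element of $W_K$ with $zv\le w$. As a $K$-crystal,
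$$\operatorname{Irr}\widetilde{\mathcal C}_{w,v}\cong\bigsqcup_{a\in\mathbb Z^{\ell(w)-\ell(zv)}}B_z\otimes T_{\lambda(a)}$$
for certain weights $\lambda(a)$. The summands are the connected components, and they have no nontrivial automorphisms. In particular, the crystal is connected if and only if $w\in W_Kv$, and the Kashiwara–Nakashima isomorphism is unique.

The method is to restrict characters to the Marsh–Rietsch torus [MR] and take leading exponents. Reading crystal coordinates as leading exponents is an idea of Kaveh [Kav] and Fujita–Naito [FN]. The operators in Theorem A are modelled on those of [KN], but the proof of Theorem A does not use their main theorem.

## 2. Notation and quoted results

Let $\mathcal U=U(\mathfrak n^-)$ over $\mathbb C$, let $\mathcal U_\gamma$ be its part of weight $-\gamma$, and let $A=\bigoplus_\gamma\mathcal U_\gamma^*$. This is a commutative algebra. Elements of $\mathcal U_\gamma^*$ have *degree* $\gamma$.

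For $x\in\mathfrak n^-$, the formula $(\partial_xF)(y)=F(yx)$ defines a locally nilpotent derivation of $A$. Write $\partial^{(r)}=\partial^r/r!$. Evaluation at a product $g$ of exponentials of elements of $\mathfrak n^-$ is a ring homomorphism, and
$$F(g\exp(tx))=\sum_r t^r(\partial_x^{(r)}F)(g).$$

In the Kac–Moody group, let $U^+$ be the subgroup generated by the positive real root groups. Put $\dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$, and define $\dot v$ by a reduced word. For $\mu\in P_+$ let $u_\mu\in V(\mu)$ be a highest weight vector, and put $u_{v\mu}=\dot vu_\mu$. For $\xi$ in the graded dual of $V(\mu)$, define $\Delta(\xi,v\mu)\in A$ by $y\mapsto\xi(yu_{v\mu})$. We write $\Delta(w\mu,v\mu)$ when $\xi$ is the coefficient of $u_{w\mu}$. Put $\rho=\sum_i\varpi_i$.

We use the following known results.

**(Q1) Characters** [KL]. The rule $[M](f_{\nu_1}\cdots f_{\nu_n})=\dim e(\nu)M$ defines an element $[M]\in A$. The classes of simple modules form a basis, and $[M\circ N]=[M][N]$. Simple modules are absolutely simple.

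**(Q2) Determinantial modules** [KKOP18, §4], [L1, §3.3]. For $v\le w$ and $\mu\in P_+$ there is a simple module $\mathsf M(w\mu,v\mu)\in\mathcal C_{w,v}$ of class $\Delta(w\mu,v\mu)$. It is *affreal*, meaning that it is real and admits an affinization. The modules $C_\mu=\mathsf M(w\mu,v\mu)$ satisfy $C_\mu\circ C_\nu\cong C_{\mu+\nu}$.

**(Q3) R-matrices** [KKKO], [KN, §§3.5, 4.4]. Let $M,N$ be simple, with one of them affreal. Then $M\nabla N$ is simple, is isomorphic to the socle of $N\circ M$, and occurs once in $M\circ N$. The morphisms $M\circ N\to N\circ M$ are spanned by one map, whose image is $M\nabla N$.

If $L$ is affreal, then $L\nabla(-)$ is injective on simple modules, and $\Lambda(M\nabla L,L)=\Lambda(M,L)$ for all simple $M$. For $M,N$ as above, $L\circ M\circ N$ has a simple head, isomorphic to the socle of $N\circ M\circ L$, provided that
$$\Lambda(L,M\nabla N)=\Lambda(L,M)+\Lambda(L,N)\qquad\text{or}\qquad\widetilde\Lambda(L,N)=0.$$

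**(Q4) Unmixed pairs** [L2, §2.1]. Let $M$ and $N$ be modules over $R(\alpha)$ and $R(\beta)$ with $\mathsf W^*(M)\cap\mathsf W(N)=\{0\}$. This holds, for example, if $M\in\mathcal C_{*,u}$ and $N\in\mathcal C_u$. Then $\operatorname{Res}_{\alpha,\beta}(M\circ N)=M\boxtimes N$. If $M,N$ are simple, then $\widetilde\Lambda(M,N)=0$.

**(Q5) Crystals** [LV], [K], [KN, §4.5]. The simple modules form the crystal $B(\infty)$, with $\tilde f_jM=\langle j\rangle\nabla M$ and $\varepsilon_j(M)=2\widetilde\Lambda(\langle j\rangle,M)/(\alpha_j,\alpha_j)$. The map $N\nabla\langle j\rangle^{\circ n}\mapsto N\otimes\tilde f_j^n(0)_j$, where $\alpha_j\notin\mathsf W^*(N)$, is a strict embedding $B(\infty)\to B(\infty)\otimes B_j$.

**(Q6) Localization** [L1, §2], [L2, §4]. For $M\in\mathcal C_{*,v}$ there are functorial maps $R_\mu(M):C_\mu\circ M\to M\circ C_\mu$, which are isomorphisms for $M\in\mathcal C_{w,v}$. The category $\widetilde{\mathcal C}_{w,v}$ is abelian with bi-exact product, and $\Phi$ is exact and monoidal. Moreover:

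- The objects $\Phi C_\mu$ extend multiplicatively to invertible objects $\widetilde C_\lambda$, for $\lambda\in P$.
- The maps $R_\mu$ induce functorial isomorphisms $\widetilde C_\lambda\circ X\cong X\circ\widetilde C_\lambda$ of degree $-(w\lambda+v\lambda,\operatorname{wt}X)$, compatible with products.
- Every object is isomorphic to $\widetilde C_{-\mu}\circ\Phi M$ with $\mu\in P_+$ and $M\in\mathcal C_{w,v}$.
- We have $\operatorname{Hom}(\Phi M,\Phi N)=\varinjlim_\mu\operatorname{Hom}(C_\mu\circ M,N\circ C_\mu)$. A map $g$ represents $\phi$ when $\Phi g$ equals $\widetilde C_\mu\circ\phi$ followed by $\Phi R_\mu(N)$.

**(Q7) Duals** [L1], [L2], [KN, §§3.5, 4.2]. The category $\widetilde{\mathcal C}_w$ is rigid. If $M,N,C$ are simple modules and $M\circ N\twoheadrightarrow C$, then $C\hookrightarrow N\circ M$, and both composites
$$M\circ C\to M\circ N\circ M\to C\circ M,\qquad C\circ N\to N\circ M\circ N\to N\circ C$$
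are nonzero. In an abelian monoidal category with bi-exact product, the objects having a left dual are closed under extensions, and likewise for right duals.

## 3. Bruhat covers before localization

Let $\operatorname{Inv}(v)$ be the set of positive roots $\delta$ with $v^{-1}\delta<0$. Put
$$\mathfrak m_v=\bigoplus_{\delta\in\operatorname{Inv}(v)}\mathfrak g_{-\delta},\qquad A_v=\{F\in A:F(\mathcal U\mathfrak m_v)=0\}.$$

**Lemma 3.1.** The degrees occurring in $A_v$ lie in $vQ_+$. A module $M$ lies in $\mathcal C_{*,v}$ if and only if $[M]\in A_v$. In particular, $\operatorname{Inv}(u)\subset\operatorname{Inv}(v)$ implies $\mathcal C_{*,v}\subset\mathcal C_{*,u}$.

*Proof.* We have $\mathfrak n^-=(\mathfrak n^-\cap\dot v\mathfrak n^-)\oplus\mathfrak m_v$. By the PBW theorem, $\mathcal U_\gamma\subset\mathcal U\mathfrak m_v$ unless $\gamma\in vQ_+$. Also, $\gamma\in\mathsf W^*(M)$ exactly when $[M](\mathcal U\,\mathcal U_\gamma)\ne0$. The claims follow, since $\operatorname{Inv}(v)$ is disjoint from $vQ_+$. ∎

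For the rest of this section, $v'=s_\beta v$ is a Bruhat cover of $v$. Choose $0\ne f_\beta\in\mathfrak g_{-\beta}$ and put $\partial=\partial_{f_\beta}$. Call the cover *weak* if $v'=vs_i$ for some $i$.

**Lemma 3.2.** If $F\in A_v$ and $\partial^{n+1}F=0$, then $\partial^nF\in A_{v'}$. Moreover, $F\mapsto F(f_\beta^n)$ is injective on the degree $n\beta$ part of $A_v$.

*Proof.* The spaces $\mathfrak s_t=\exp(t\operatorname{ad}f_\beta)\mathfrak m_v$ have dimension $\ell(v)$. They lie in a fixed finite-dimensional graded subspace of $\mathfrak n^-$ with no component of weight $-\beta$. Choose a sequence $t\to\infty$ along which $\mathfrak s_t$ converges in the Grassmannian, with limit $\mathfrak s$.

For $x\in\mathfrak s_t$ and $y\in\mathcal U$ we have
$$\sum_{r\le n}t^r(\partial^{(r)}F)(yx)=F(yx\exp(tf_\beta))=0,\qquad x\exp(tf_\beta)u_{v\rho}=0.$$
The leading coefficient of the polynomial $\exp(tf_\beta)u_{v\rho}$ is a nonzero multiple of $u_{v'\rho}$. Divide by the top powers of $t$ and pass to the limit. This shows that $\mathfrak s$ kills both $\partial^nF$ and $u_{v'\rho}$.

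The annihilator of $u_{v'\rho}$ in $\mathfrak n^-$ is $\mathfrak m_{v'}$. It has dimension $\ell(v)+1$ and contains $f_\beta$. Hence $\mathfrak m_{v'}=\mathfrak s\oplus\mathbb Cf_\beta$, which proves the first claim.

Now let $F\neq0$ have degree $n\beta$, and take $r$ maximal with $\partial^rF\ne0$. By the first claim and Lemma 3.1, $(n-r)\beta\in v'Q_+$. Since $v'^{-1}\beta<0$, we get $r=n$. ∎

**Proposition 3.3.**

(a) The classes of the simple modules of $\mathcal C_{*,v}$ span $A_v$.

(b) There is a unique simple $L=L_\beta\in\mathcal C_{*,v}$ of weight $-\beta$. It lies in $\mathcal C_{v'}$, and its convolution powers $L^n$ are affreal simple modules.

*From now on, normalize $f_\beta$ by $\partial[L]=1$.*

(c) For simple $M\in\mathcal C_{*,v}$, each $\partial^{(r)}[M]$ is the class of a module. There is a unique pair $(M',n)$, with $M'\in\mathcal C_{*,v'}$ simple and $n\ge0$, such that $M\cong M'\nabla L^n$. We call it the *data* of $M$. It satisfies
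$$\operatorname{Res}_{*,n\beta}M\cong M'\boxtimes L^n,\qquad\partial^{(n)}[M]=[M'],\qquad\partial^{n+1}[M]=0.$$
The module $M\nabla L^r$ has data $(M',n+r)$. If $M\in\mathcal C_w$, then $M'\in\mathcal C_w$.

(d) Let $M,N$ have data $(M',m),(N',n)$. For each composition factor $S$ of $M'\circ N'$, some composition factor of $M\circ N$ has data $(S,m+n)$.

(e) If $v'\le w$, then $\mathsf M(w\mu,v\mu)$ has data $(\mathsf M(w\mu,v'\mu),\langle\beta^\vee,v\mu\rangle)$.

(f) For each simple $N\in\mathcal C_{*,v'}$, the pair $(N,n)$ occurs as data for all large $n$.

(g) If $v'=vs_i$, then all pairs occur. In this case $f_\beta=\operatorname{Ad}(\dot v)f_i$, $\partial A_v\subset A_v$, and $A_v$ is generated by $A_{v'}$ and $[L]$.

*Proof.* Part (a) holds for $v=e$. Assuming it for $v$, we prove (b)–(g), and also (a) for the weak covers of $v$. This suffices by induction.

(b) By the PBW theorem, $A_v$ is nonzero in degree $\beta$. So $L$ exists by (a), and it is unique by Lemma 3.2.

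Write $v'=v_1s_kv_2$ and $v=v_1v_2$, with lengths adding and $\beta=v_1\alpha_k$. Then $L\in\mathcal C_{*,v_1}$. Lemma 3.2 for the cover $v_1s_k$ of $v_1$ gives $L\cong\mathsf M(v_1s_k\varpi_k,v_1\varpi_k)$. By (Q2), each $L^n$ is affreal and simple. By Lemma 3.2, it is the only simple module of its weight in $\mathcal C_{*,v}$. In particular $\mathsf M(v'\rho,v\rho)\in\mathcal C_{v'}$ is a positive power of $L$, so $L\in\mathcal C_{v'}$.

(c) If $N\boxtimes S$ is a composition factor of $\operatorname{Res}_{*,r\beta}M$, then $\mathsf W^*(S)\subset\mathsf W^*(M)$, so $S\cong L^r$. Since $[L^r](f_\beta^r)=r!$, we get $\partial^{(r)}[M]=\sum[N]$, summed over these factors.

Take $n$ maximal with $\partial^n[M]\ne0$. By Lemmas 3.1 and 3.2, the modules $N$ occurring for $r=n$ lie in $\mathcal C_{*,v'}$. A simple submodule $M'\boxtimes L^n$ of the restriction gives $M'\circ L^n\twoheadrightarrow M$ by adjunction. Thus $M\cong M'\nabla L^n$.

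Conversely, suppose $M\cong N\nabla L^r$ with $N\in\mathcal C_{*,v'}$ simple. By (Q4), $\operatorname{Res}_{*,r\beta}M$ is a nonzero quotient of $N\boxtimes L^r$. Hence $\partial^{(r)}[M]=[N]$, and $\partial[N]=0$. This proves uniqueness and the displayed formulas. Finally, $M\nabla L^r$ is a simple quotient of $M'\circ L^{n+r}$, and $\mathsf W(M')\subset\mathsf W(M)$.

Since the data determine the module, leading coefficients cannot cancel:

$(*)$ Let $F=\sum c_M[M]\ne0$ lie in $A_v$, and let $n$ be the largest integer in the data of any $M$ with $c_M\ne0$. Then $\partial^{n+1}F=0$, and $\partial^{(n)}F=\sum c_M[M']\neq0$, where the sum runs over the $M$ attaining $n$.

(d) Apply $(*)$ to $[M][N]$ and use the Leibniz rule.

(e), (f) Put $m=\langle\beta^\vee,v\mu\rangle$. Then $\partial^{m+1}\Delta(\xi,v\mu)=0$, and $\partial^m\Delta(\xi,v\mu)$ equals $\Delta(\xi,v'\mu)$ up to a nonzero scalar. This proves (e).

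In any fixed degree, the map $\mathcal U/\mathcal U\mathfrak m_{v'}\to V(\mu)$, $y\mapsto yu_{v'\mu}$, is injective for large $\mu$. Indeed, the source is $U(\mathfrak n^-\cap\dot v'\mathfrak n^-)$, and conjugation by $\dot v'^{-1}$ reduces the claim to the same fact for $u_\mu$. So $[N]=\Delta(\xi,v'\mu)$ for some $\xi$ and $\mu$. Applying $(*)$ to $\Delta(\xi,v\mu)$ gives a module with data $(N,m)$. Larger integers occur by (c).

(g) Here $\mathcal C_{*,v'}\subset\mathcal C_{*,v}$, so all pairs occur. The formula for $f_\beta$ follows from $[L]=\Delta(vs_i\varpi_i,v\varpi_i)$. The subalgebra $\mathfrak m_v$ has codimension one in the nilpotent Lie algebra $\mathfrak m_{v'}$, so it is an ideal. Hence $\partial$ preserves $A_v$, with kernel $A_{v'}$. Since $\partial[L]=1$, induction on the order of nilpotence shows that $A_{v'}$ and $[L]$ generate $A_v$.

Finally, $(*)$ shows that $A_{v'}$ is spanned by the modules with $n=0$. This is (a) for $v'$. ∎

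## 4. Coordinates

Return to $v\le w$ and the fixed reduced word. Each free position $k=k_p$ gives a weak cover $v_ks_{i_k}$ of $v_k$, with root $\gamma_p$. Define
$$y(t)=\exp(t_1f_{\gamma_1})\cdots\exp(t_df_{\gamma_d}),\qquad \pi:A_v\to\mathbb C[t_1,\dots,t_d],\quad \pi F=F(y(t)).$$
Define a linear map $c:P\to\mathbb Z^d$ by $c_p(\lambda)=\langle h_{i_k},s_{i_{k+1}}\cdots s_{i_\ell}\lambda\rangle$, where $k=k_p$.

We have $y(t)\dot v=g_1\cdots g_\ell$, where $g_k=\exp(t_pf_{i_k})$ if $k=k_p$, and $g_k=\dot s_{i_k}$ otherwise. In $SL_2$,
$$\exp(tf_i)=\exp(t^{-1}e_i)\,\dot s_i\,t^{h_i}\exp(t^{-1}e_i).$$
Since the word is reduced, multiplication of Bruhat cells gives, for $t\in(\mathbb C^\times)^d$,
$$y(t)\dot v\in U^+\dot w\,a(t)\,U^+,\tag{4.1}$$
where $a(t)$ is the torus element with $a(t)^\lambda=t^{c(\lambda)}$. Applying this to highest weight vectors yields
$$\pi[C_\mu]=t^{c(\mu)},\qquad\text{and}\qquad \pi\Delta(ws_i\varpi_i,v\varpi_i)=0\ \text{ if }ws_i>w.\tag{4.2}$$

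**Notation for inductions on $\ell$.** Put $i=i_\ell$, $w'=ws_i$, $v^-=v_{\ell-1}$ and $v^+=v^-s_i$. Then $v\in\{v^-,v^+\}$, $v^-\le w'$ and $v^+\le w$. Superscripts $0$, $+$, $-$ mark the objects attached to $(w',v^-)$, $(w,v^+)$, $(w,v^-)$ respectively. With $\partial$ and $L$ attached to the cover $v^+$ of $v^-$, and $\tau$ the last variable for $(w,v^-)$, we have
$$\pi^+=\pi^0|_{A_{v^+}},\qquad \pi^-F=\sum_r\pi^0(\partial^{(r)}F)\,\tau^r,\tag{4.3}$$
$$c^+(\lambda)=c^0(s_i\lambda),\qquad c^-(\lambda)=(c^+(\lambda),\langle h_i,\lambda\rangle).\tag{4.4}$$

For simple $M\in\mathcal C_{*,v}$, define simple modules $M_k\in\mathcal C_{*,v_k}$ downwards from $M_\ell=M$. If $k$ is not free, put $M_{k-1}=M_k$. If $k=k_p$, let $(M_{k-1},x_p)$ be the data of $M_k$ for the cover $v_ks_{i_k}$. Put
$$\kappa(M)=(x_1,\dots,x_d).$$
Order monomials lexicographically, comparing the exponent of $t_d$ first.

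**Proposition 4.1.**

(a) The polynomial $\pi[M]$ has nonnegative coefficients. It is nonzero exactly when $M_0$ is the unit module $\mathbf 1$, and then its leading term is $t^{\kappa(M)}$.

(b) The map $M\mapsto M_0\otimes\kappa(M)$ is a strict embedding of $J$-crystals $\operatorname{Irr}\mathcal C_{*,v}\to B(\infty)\otimes\mathbf B$.

*Proof.* (a) Induct on $\ell$. The cases $\ell=0$ and $v=v^+$ are immediate. Let $v=v^-$, and let $M$ have data $(M',n)$. By Proposition 3.3(c),(g) and Lemma 3.1, each $\partial^{(r)}[M]$ is the class of a module in $\mathcal C_{*,v}$. So (4.3) gives nonnegativity.

If $\pi^0[M']\ne0$, the leading term comes from $\pi^0[M']\tau^n$, as claimed. If $\pi^0[M']=0$, then $\pi[M']=0$ because $\partial[M']=0$. Hence $\pi[M'\circ L^n]=0$, and nonnegativity forces $\pi[M]=0$.

(b) Let $j\in J$ and $u=v_k$. Then $\alpha_j\notin\operatorname{Inv}(u)$, so $\langle j\rangle\in\mathcal C_{*,u}$. Also $\mathsf W^*(\tilde e_jM)\subset\mathsf W^*(M)$. Thus $\operatorname{Irr}\mathcal C_{*,u}\cup\{0\}$ is stable under $\tilde e_j$ and $\tilde f_j$.

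It suffices to show, for $k=k_p$, that the injective map $\operatorname{Irr}\mathcal C_{*,u}\to\operatorname{Irr}\mathcal C_{*,u}\otimes B_{\gamma_p}$ given by the data is strict for $j$. If $\gamma_p=\alpha_j$, this is (Q5). Otherwise $\langle j\rangle\in\mathcal C_{*,us_{i_k}}$, so $\widetilde\Lambda(\langle j\rangle,L_{\gamma_p}^n)=0$ by (Q4). Then (Q3) gives
$$\langle j\rangle\nabla(M'\nabla L_{\gamma_p}^n)\cong(\langle j\rangle\nabla M')\nabla L_{\gamma_p}^n.$$
So the bijection $\operatorname{Irr}\mathcal C_{*,u}\to\operatorname{Irr}\mathcal C_{*,us_{i_k}}\times\mathbb Z_{\ge0}$ intertwines $\tilde f_j$ with $\tilde f_j\times\mathrm{id}$. It therefore respects $\tilde e_j$ and $\varepsilon_j$ as well. This is the tensor product rule when $\varepsilon_j=-\infty$ on the second factor. ∎

Put $\Sigma=\{\kappa(M):\pi[M]\neq0\}$. By Proposition 4.1, the nonzero $\pi[M]$ have distinct leading exponents. So $\Sigma$ is the set of leading exponents of nonzero elements of the ring $\pi(A_v)$. In particular, it is a monoid containing $c(P_+)$.

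**Proposition 4.2.** We have $\Sigma-c(P_+)=\mathbb Z^d$.

*Proof.* The left side is the set of leading exponents of the ring $\mathcal O=\pi(A_v)[t^{c(\lambda)}:\lambda\in P]$. Induct on $\ell$, the case $\ell=0$ being trivial.

We first show that $\mathcal O^+=\mathcal O^0$. By (4.4), the same monomials are adjoined in both rings. By Proposition 3.3(g), it is enough to show that $\pi^0[L]\in\mathcal O^+$. Since $\partial\Delta(w\varpi_i,v^-\varpi_i)=\Delta(w\varpi_i,v^+\varpi_i)$, we can write
$$\Delta(w\varpi_i,v^-\varpi_i)=\Delta(w\varpi_i,v^+\varpi_i)[L]+F,\qquad F\in A_{v^+}.$$
By (4.2) for $(w',v^-)$, the map $\pi^0$ kills the left side. Hence $\pi^0[L]=-t^{-c^+(\varpi_i)}\pi^+F\in\mathcal O^+$.

This settles the case $v=v^+$. For $v=v^-$, Propositions 3.3(g) and 4.1 give $\Sigma^-=\Sigma^+\times\mathbb Z_{\ge0}$. Given $(b,n)\in\mathbb Z^{d-1}\times\mathbb Z$, choose $\mu$ so large that $b+c^+(\mu)\in\Sigma^+$ and $n+\langle h_i,\mu\rangle\ge0$. ∎

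**Lemma 4.3.** We have $c(-w^{-1}\rho)\in\Sigma$.

*Proof.* Let $\eta$ be the coefficient of $\dot w^{-1}u_\rho$ in $V(\rho)$, and let $\mathsf S$ be the antipode of $\mathcal U$. Define $F\in A$ by $F(x)=\eta(\dot v^{-1}\mathsf S(x)u_\rho)$, so that $F(g)=\eta((g\dot v)^{-1}u_\rho)$.

Let $H$ be the group generated by the $\exp\mathfrak g_{-\delta}$ with $\delta\in\operatorname{Inv}(v)$. Since $\dot v^{-1}H\dot v\subset U^+$, (4.1) gives
$$F(y(t)h)=t^{c(-w^{-1}\rho)}\qquad\text{for all }h\in H.\tag{4.5}$$

Follow the weak covers along a reduced word of $v$. Suppose $F\in A_u$, and let the next cover $u'$ have root $\delta$ and derivation $\partial$. Replace $F$ by
$$F^\flat=\sum_n(-[L_\delta])^n\,\partial^{(n)}F.$$
Then $F^\flat\in A_u$ and $\partial F^\flat=0$, so $F^\flat\in A_{u'}$. Also $F^\flat(g)=F\bigl(g\exp(-[L_\delta](g)f_\delta)\bigr)$, so (4.5) is preserved. At the end we have $F\in A_v$ with $\pi F=t^{c(-w^{-1}\rho)}$. ∎

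We need two combinatorial facts. The first extends a computation in [KN, §6.4].

**Lemma 4.4.** We have $\operatorname{wt}c(\lambda)=w\lambda-v\lambda$. Translation by $c(\lambda)$ on $\mathbf B$ commutes with $\tilde e_j,\tilde f_j$ and changes $\varepsilon_j$ by $-\langle h_j,w\lambda\rangle$.

*Proof.* Put $\lambda_0=w\lambda$, and $\lambda_p=v_ks_{i_{k+1}}\cdots s_{i_\ell}\lambda$ for $k=k_p$. Then $\lambda_d=v\lambda$, $c_p(\lambda)=\langle\gamma_p^\vee,\lambda_p\rangle$ and $\lambda_{p-1}=s_{\gamma_p}\lambda_p$. Hence $\sum_{r\le p}c_r(\lambda)\gamma_r=\lambda_p-w\lambda$, and
$$\sigma_p(c(\lambda))=c_p(\lambda)+\langle\gamma_p^\vee,\lambda_{p-1}-w\lambda\rangle=-\langle\gamma_p^\vee,w\lambda\rangle.$$
So all $\sigma_p$ with $\gamma_p=\alpha_j$ shift by the same amount. ∎

The second identifies the element $z$ of Theorem C, whose existence is known; see [OR].

**Lemma 4.5.** Let $K\subset J$. Let $\alpha_{j_1},\dots,\alpha_{j_r}$ be those $\gamma_p$, in order, that are simple roots with index in $K$. Let $z$ be the Demazure product of $s_{j_1},\dots,s_{j_r}$. For $u\in W_K$, we have $uv\le w$ if and only if $u\le z$.

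*Proof.* The elements $v$ and $v^-$ are minimal in their cosets $W_Kv$ and $W_Kv^-$. By the lifting property, $uv\le w$ if and only if $\min(uv,uvs_i)\le w'$. Induct on $\ell$.

Suppose that $v=v^+$, or that $v=v^-$ and $\gamma_d$ is not a simple root with index in $K$. Then $v^+$ is also minimal in its coset. So the minimum above is $uv^-$, and $z=z^0$.

Otherwise $v=v^-$ and $vs_i=s_jv$ with $j\in K$. The minimum is then $\min(u,us_j)v$. Finally, $\min(u,us_j)\le z^0$ if and only if $u\le\max(z^0,z^0s_j)=z$. ∎

## 5. Localization

Say that a simple $M\in\mathcal C_{*,v}$ *survives* if $\Phi M\ne0$.

**Lemma 5.1.** Simple modules of $\mathcal C_{w,v}$ survive. If $M$ survives, then:

(a) $\Lambda(C_\mu,M)=-(w\mu+v\mu,\operatorname{wt}M)$, and $\Phi(C_\mu\nabla M)\cong\widetilde C_\mu\circ\Phi M$. The module $C_\mu\nabla M$ is the only surviving composition factor of $C_\mu\circ M$ or $M\circ C_\mu$.

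(b) $\Phi M$ is simple, has only scalar endomorphisms, and determines $M$.

(c) $C_\mu\nabla M\in\mathcal C_{w,v}$ for large $\mu$.

*Proof.* The identity of $\Phi M$ is represented by the maps $R_\mu(M)$. So $M$ survives exactly when they are all nonzero, which gives the first claim. In that case $R_\mu(M)$ has image $C_\mu\nabla M$ by (Q3). It becomes invertible under $\Phi$, which proves (a).

Consider a nonzero morphism $X\to\Phi M$. After multiplying by some $\widetilde C_\nu$ and using (a), we may assume $X=\Phi N$. The image of a representative $C_\mu\circ N\to M\circ C_\mu$ contains the socle $C_\mu\nabla M$. So the morphism is onto, and $\Phi M$ is simple. Its endomorphisms are scalar by (Q3) and (Q6).

If $N$ is simple and $\Phi M\cong\Phi N$, there is a nonzero map $C_\mu\circ M\to N\circ C_\mu$. Then $C_\mu\nabla M$ is a surviving factor of $N\circ C_\mu$. So $C_\mu\nabla M\cong C_\mu\nabla N$, and $M\cong N$.

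Part (c) follows from (a), (b) and the description of objects in (Q6). ∎

**Lemma 5.2.** Let $M,N\in\mathcal C_{*,v}$ be simple, with one of them affreal, and suppose that $M\nabla N$ survives. Then the head of $\Phi M\circ\Phi N$ and the socle of $\Phi N\circ\Phi M$ are both $\Phi(M\nabla N)$. Moreover, $\Lambda(\Phi M,\Phi N)$ is defined and equals $\Lambda(M,N)$.

*Proof.* Both $M$ and $N$ survive. By Lemma 5.1(a) and (Q3), the head of $C_\mu\circ M\circ N$ and the socle of $N\circ M\circ C_\mu$ are the simple module $C_\mu\nabla(M\nabla N)$. This module survives.

A simple quotient of $\Phi(M\circ N)$ has the form $\Phi S$ with $S$ simple. It gives a nonzero map $C_\mu\circ M\circ N\to S\circ C_\mu$. Hence $C_\mu\nabla(M\nabla N)\cong C_\mu\nabla S$, so $S\cong M\nabla N$. A simple subobject of $\Phi(N\circ M)$ gives a nonzero map $C_\mu\circ S\to N\circ M\circ C_\mu$, with the same conclusion.

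The object $\Phi(M\nabla N)$ occurs only once, so the head and the socle are simple. For the same reason, every nonzero morphism $\Phi(M\circ N)\to\Phi(N\circ M)$ has this object as its image. It is therefore a multiple of the image under $\Phi$ of the R-matrix. ∎

By (Q6), simplicity of the head and socle and definability of $\Lambda$ persist when either factor is multiplied by $\widetilde C_\lambda$. Since $\operatorname{wt}\widetilde C_\lambda=w\lambda-v\lambda$, we get
$$\widetilde\Lambda(X,\widetilde C_\lambda\circ Y)=\widetilde\Lambda(X,Y)+(w\lambda,\operatorname{wt}X),\qquad \widetilde\Lambda(\widetilde C_\lambda\circ X,Y)=\widetilde\Lambda(X,Y)-(v\lambda,\operatorname{wt}Y).\tag{5.1}$$

We will use the following observation repeatedly. If $M\circ N$ maps onto a simple module, the same holds with $M$, or $N$, replaced by a suitable composition factor. To see this, take the first term of a composition series on which the map is nonzero.

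The next lemma is a form of the right rigidity of [L3]. We include a proof.

**Lemma 5.3.** For simple $M\in\mathcal C_{w,v}$ there are $\mu\in P_+$ and a simple $N\in\mathcal C_{w,v}$ with $M\circ N\twoheadrightarrow C_\mu$.

*Proof.* Rigidity of $\widetilde{\mathcal C}_w$ and (Q6) for $v=e$ give $M\circ N\twoheadrightarrow\mathsf M(w\mu,\mu)$ with $N\in\mathcal C_w$ simple.

Follow the weak covers along a reduced word of $v$. Suppose that $M\circ N\twoheadrightarrow T=\mathsf M(w\mu,u\mu)$ with $N\in\mathcal C_{w,u}$ simple. Let $N$ have data $(N',n)$ for the next cover $u'$, with root $\delta$.

Then $M\circ N'\circ L_\delta^n\twoheadrightarrow T$, and $M\circ N'\in\mathcal C_{*,u'}$. By (Q4), $\operatorname{Res}_{*,n\delta}T$ is a nonzero quotient of $(M\circ N')\boxtimes L_\delta^n$. So $\partial^{(n)}[T]$ is a nonzero element of $A_{u'}$, and $n$ is the integer in the data of $T$. Proposition 3.3(c),(e) now give $M\circ N'\twoheadrightarrow\mathsf M(w\mu,u'\mu)$, with $N'\in\mathcal C_{w,u'}$. ∎

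**Proposition 5.4.** For simple $M\in\mathcal C_{*,v}$, the following are equivalent:

1. $M$ survives.
2. $\pi[M]\ne0$.
3. Some $C_\mu$ is a composition factor of $M\circ N$ for a simple $N\in\mathcal C_{*,v}$.

Moreover, the formula $\kappa(\widetilde C_\lambda\circ\Phi M)=c(\lambda)+\kappa(M)$ defines a weight-preserving bijection $\operatorname{Irr}\widetilde{\mathcal C}_{w,v}\to\mathbf B$.

*Proof.* (1)⇒(2). By Lemmas 5.1(c) and 5.3, some $C_\mu$ is a quotient of $C_\nu\circ M\circ N$. Now use $\pi[C_\mu]\ne0$ and nonnegativity.

(2)⇒(3). By Proposition 4.2, there are $\mu$ and a simple $N$ with $\pi[N]\neq0$ and $\kappa(M)+\kappa(N)=c(\mu)$. Some composition factor of $M\circ N$ has leading exponent $c(\mu)$. By Proposition 4.1 it is $C_\mu$.

(3)⇒(1). This holds because $\Phi$ is exact and monoidal.

Lemma 5.1(a) now gives $\kappa(C_\mu\nabla M)=c(\mu)+\kappa(M)$. By Lemma 5.1, the objects $\widetilde C_{-\mu}\circ\Phi M$ and $\widetilde C_{-\nu}\circ\Phi N$ are isomorphic exactly when $C_\nu\nabla M\cong C_\mu\nabla N$. This happens exactly when $c(\nu)+\kappa(M)=c(\mu)+\kappa(N)$. So $\kappa$ is well defined and injective. It is surjective by Proposition 4.2, and it preserves weights by Lemma 4.4. ∎

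## 6. Proof of Theorem A

The following proposition supplies left duals.

**Proposition 6.1.** If $N$ survives, there are $M\in\mathcal C_{*,v}$ and $\mu\in P_+$ with $M\circ N\twoheadrightarrow C_\mu$.

*Proof.* Induct on $\ell$, with the notation of §4. If $\ell=0$, then $N=\mathbf 1$.

For simple modules of $\mathcal C_{*,v^+}$, survival and $\kappa$ are the same for $(w,v^+)$ and $(w',v^-)$. By (4.4) and Proposition 5.4, $\Phi^0C_\nu^+\cong\widetilde C^0_{s_i\nu}$, which is invertible. The weight $\nu+s_i\nu$ is dominant and fixed by $s_i$. Comparing values of $\kappa^0$ therefore gives
$$C^0_\nu\nabla C^+_\nu\cong Z_\nu,\qquad\text{where }Z_\nu:=C^0_{\nu+s_i\nu}=C^+_{\nu+s_i\nu}=C^-_{\nu+s_i\nu}.\tag{6.1}$$
The resulting maps $C_\nu^0\circ C_\nu^+\twoheadrightarrow Z_\nu\hookrightarrow C_\nu^+\circ C_\nu^0$ become isomorphisms under $\Phi^0$.

*The case $v=v^+$.* By Lemma 5.1(c), we may assume $N\in\mathcal C_{w,v^+}$. Induction gives a simple $X\in\widetilde{\mathcal C}_{w',v^-}$ and a nonzero map $X\circ\Phi^0N\to\mathbf 1$.

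Since $\kappa^+$ is surjective and $\kappa^0$ is injective, $X\cong(\Phi^0C^+_\mu)^{-1}\circ\Phi^0M_1$ for some $M_1\in\mathcal C_{w,v^+}$. Put $E=M_1\circ N\in\mathcal C_{w,v^+}$. We obtain a nonzero morphism $\Phi^0E\to\Phi^0C_\mu^+$, represented by some $g:C^0_\nu\circ E\to C_\mu^+\circ C^0_\nu$. Consider
$$Z_\nu\circ E\circ C^+_\nu\to C^+_\nu\circ C^0_\nu\circ E\circ C^+_\nu\xrightarrow{\,g\,}C^+_\nu\circ C^+_\mu\circ C^0_\nu\circ C^+_\nu\to C^+_\nu\circ C^+_\mu\circ Z_\nu.$$
Under $\Phi^0$, the outer maps are isomorphisms and the middle map is nonzero. So the composite is nonzero. Its target is the simple module $C^+_{\mu+2\nu+s_i\nu}$. Since $C_\nu^+$ commutes with $E$, its source is isomorphic to $(Z_\nu\circ C^+_\nu\circ M_1)\circ N$. This proves the case $v=v^+$.

*The case $v=v^-$.* Let $N$ have data $(N',n)$. By Propositions 4.1 and 5.4, $N'$ survives for $(w,v^+)$. Apply the previous case and multiply on the left by $C^+_{n\varpi_i}$. This gives
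$$M\circ N'\twoheadrightarrow C^+_{\mu+n\varpi_i},\qquad M\in\mathcal C_{*,v^+},\quad\mu\in P_+.$$
The module $T=C^+_\mu\circ C^-_{n\varpi_i}$ is simple, because $C_\mu^+\in\mathcal C_{w,v^-}$ commutes with $C^-_{n\varpi_i}$. By Proposition 3.3(d),(e), it has data $(C^+_{\mu+n\varpi_i},n)$. Hence $M\circ N'\circ L^n\twoheadrightarrow T$.

Let $E$ be the kernel of $N'\circ L^n\to N$. Then $\partial^n[E]=0$ and $\partial[M]=0$, so $\partial^n[M\circ E]=0$. By Proposition 3.3(c), $T$ is not a composition factor of $M\circ E$. The map therefore descends to $M\circ N\twoheadrightarrow T$. By (6.1),
$$C^0_\mu\circ M\circ N\twoheadrightarrow Z_\mu\circ C^-_{n\varpi_i}\cong C^-_{\mu+s_i\mu+n\varpi_i}.\qquad∎$$

**Proof of A(1).** Suppose that $M,N\in\mathcal C_{w,v}$ are simple and $M\circ N\twoheadrightarrow C_\mu$. The two composites in (Q7) are nonzero maps between simple modules, hence isomorphisms. Multiply by the central invertible object $\widetilde C_{-\mu}$. We obtain evaluation and coevaluation maps whose two zigzag composites are invertible. So $\Phi M$ has a right dual and $\Phi N$ has a left dual.

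Lemma 5.3 supplies such an $N$ for each $M$. Conversely, given $N$, Proposition 6.1 supplies a simple surviving $M\in\mathcal C_{*,v}$. Multiply on the left by $C_\nu$ and pass to a composition factor of $C_\nu\circ M$. This factor must survive, so it is $C_\nu\nabla M$, which lies in $\mathcal C_{w,v}$ for large $\nu$.

Thus all simple objects have both duals. All objects have finite length, so the category is rigid by (Q7). ∎

**Proof of A(2) and A(3).** For $j\in J$ we have $\pi[\langle j\rangle]=\sum_{\gamma_p=\alpha_j}t_p$. So $\langle j\rangle$ survives exactly when $\alpha_j$ occurs among the $\gamma_p$. By Lemma 4.5 with $K=\{j\}$, this happens exactly when $s_jv\le w$. If it does not happen, the $j$-structures on both sides are trivial. So assume that $\langle j\rangle$ survives.

Let $X$ be simple and put $b=\kappa(X)$. Choose $\mu\in P_+$ with $b+c(\mu)\in\Sigma$, and put $\lambda=\mu-nw^{-1}\rho$ with $n$ large. Lemmas 4.3 and 4.4 give
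$$b':=b+c(\lambda)\in\Sigma,\qquad\varepsilon_j(b')=\varepsilon_j(b)-\langle h_j,w\mu\rangle+n\ge0.$$
Let $M$ be the surviving module with $\kappa(M)=b'$. Then $\Phi M\cong\widetilde C_\lambda\circ X$.

The embedding of Proposition 4.1(b) sends $M$ to $\mathbf 1\otimes b'$. Since $\varphi_j(\mathbf 1)=0\le\varepsilon_j(b')$, the tensor product rule shows that $\varepsilon_j(M)=\varepsilon_j(b')$, and that $\langle j\rangle\nabla M$ is sent to $\mathbf 1\otimes\tilde f_jb'$. In particular $\langle j\rangle\nabla M$ survives, so Lemma 5.2 applies.

Multiply by $\widetilde C_{-\lambda}$, and use Lemma 4.4 and (5.1). We find that $\widetilde F_jX$ is simple, that $\varepsilon_j(X)$ is defined, and that
$$\kappa(\widetilde F_jX)=\tilde f_jb,\qquad \varepsilon_j(X)=\varepsilon_j(b')+\langle h_j,w\lambda\rangle=\varepsilon_j(b).$$
Thus $\widetilde F_j$ is bijective. Finally,
$$\operatorname{Hom}(Y\circ\mathcal D\Phi\langle j\rangle,X)\cong\operatorname{Hom}(Y,X\circ\Phi\langle j\rangle).$$
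By Lemma 5.2, for simple $X,Y$ the right side is one-dimensional if $Y\cong\widetilde F_jX$, and zero otherwise. So $\widetilde E_jY$ is simple and $\widetilde E_j=\widetilde F_j^{-1}$. Hence $\kappa$ identifies all the structure maps with those of the crystal $\mathbf B$. ∎

**Example.** In type $A_3$, take the word $(1,2,3,1,2)$ and $v=s_2s_1$. Then $(\gamma_1,\gamma_2,\gamma_3)=(\alpha_1,\alpha_2+\alpha_3,\alpha_1)$. The simple objects are indexed by $\mathbb Z^3$, and $\varepsilon_1=\max(x_1,\,2x_1-x_2+x_3)$.

## 7. Proof of Theorem B

The module $L=L_\beta$ was constructed in Proposition 3.3(b).

**Step 1: $L$ survives.** We induct on $\ell$ for all covers at once. Let $i=i_\ell$ and $w'=ws_i$. We use Proposition 5.4 and the lifting property in four cases.

- Suppose $vs_i>v$ and $v's_i<v'$. Then $v'=vs_i$ and $\beta=\gamma_d$, so $t_d$ occurs in $\pi[L]$.
- Suppose $vs_i>v$ and $v's_i>v'$. Then $v'\le w'$, and $\pi[L]|_{t_d=0}=\pi^0[L]\ne0$ by induction.
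- Suppose $vs_i<v$ and $v's_i<v'$. Then $v's_i\le w'$ is a cover of $vs_i$ with the same root $\beta$. By uniqueness it has the same module $L$. So $\pi[L]=\pi^0[L]\ne0$ by induction.
- Suppose $vs_i<v$ and $v's_i>v'$. Then $v'\le w'$, so $L$ survives for $(w',v)$. By Lemma 5.1(c), some $\mathsf M(w'\mu,v\mu)\circ L$ has a composition factor in $\mathcal C_{w',v}\subset\mathcal C_{w',vs_i}$. Hence $L$ survives for $(w',vs_i)$, and $\pi[L]=\pi^0[L]\ne0$.

From now on, data refer to the cover $v'$ of $v$. Let $C'_\mu$, $\widetilde C'_\lambda$, $\Phi'$ be attached to $(w,v')$, and put $m(\mu)=\langle\beta^\vee,v\mu\rangle$. Call a simple $M\in\mathcal C_{*,v}$ with data $(M',n)$ *good* if $\Phi'M'\ne0$. By Proposition 3.3(c), all simple modules of $\mathcal C_{w,v}$ are good.

**Step 2: good modules survive.** Let $M$ be good, with data $(M',n)$. By Proposition 5.4, some $C'_\mu$ is a composition factor of $M'\circ N'$ with $N'\in\mathcal C_{*,v'}$ simple. By Proposition 3.3(f), choose $N$ with data $(N',n')$ such that $r=n+n'-m(\mu)\ge0$.

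By Proposition 3.3(c)–(e), $M\circ N$ has the composition factor $C_\mu\nabla L^r$. The module $L^r$ survives because $\pi[L]^r\ne0$. So $C_\mu\nabla L^r$ survives, and hence $M$ does.

**Step 3: the map $\Theta$.** Let $M$ be good, with data $(M',n)$. By Proposition 3.3(d),(e), $C_\mu\circ M$ has a composition factor with data
$$(C'_\mu\nabla M',\ n+m(\mu)).\tag{7.1}$$
This factor is good, so it survives. It is therefore $C_\mu\nabla M$. Define
$$\Theta(\widetilde C_{-\mu}\circ\Phi M)=(\widetilde C'_{-\mu}\circ\Phi'M',\ n-m(\mu)).$$
Every simple object has such a presentation. Two presentations $(\mu,M)$ and $(\nu,N)$ give the same object exactly when $C_\nu\nabla M\cong C_\mu\nabla N$. By (7.1), this happens exactly when their images agree. So $\Theta$ is well defined and injective.

The module $M\nabla L$ is good, with data $(M',n+1)$. By Lemma 5.2, for every simple $X$ the object $X\nabla\Phi L$ is simple and is the socle of $\Phi L\circ X$. Also, passing from $X$ to $X\nabla\Phi L$ fixes the first component of $\Theta$ and adds $1$ to the second.

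By (Q3) and (Q4), $\Lambda(M,L)=\Lambda(M',L)=(\operatorname{wt}M',\beta)$. Hence $2\widetilde\Lambda(M,L)=n(\beta,\beta)$. Lemma 5.2 and (5.1) now give the stated formula for the second component.

**Step 4: surjectivity.** The first component of $\Theta$ is onto by Proposition 3.3(f). Given a simple $Y$, let $X$ be a simple quotient of $\mathcal D^{-1}\Phi L\circ Y$. The left dual $\mathcal D^{-1}\Phi L$ exists by Theorem A(1). Adjunction gives $Y\hookrightarrow\Phi L\circ X$, so $Y\cong X\nabla\Phi L$. Thus the image of $\Theta$ is stable under adding and subtracting $1$ in the second component, and $\Theta$ is onto. ∎

## 8. Proof of Theorem C

By Theorem A we may work with $\mathbf B$, viewed as a $K$-crystal. For $j\in K$ there are isomorphisms
$$T_\lambda\otimes B_j\cong B_j\otimes T_{s_j\lambda},\qquad B_j\otimes B_j\cong\bigsqcup_{m\in\mathbb Z}B_j\otimes T_{m\alpha_j}.\tag{8.1}$$
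Each sends an element to the unique element with the same weight and the same $\varepsilon_j$. In the second, $(x_1,x_2)$ goes to the summand with $m=\max(x_1,-x_2)$. For fixed $x_1+x_2$, this $m$ is a bijective function of $x_1$, so the map is bijective. Both maps commute with the operators, because these change the weight and $\varepsilon_j$ in a fixed way.

We also use that $B_u$ is connected and independent of the reduced word of $u$ [KN, §§2.4, 9.2]. Here $B_e=T_0$.

Suppose inductively that $B_{\gamma_1}\otimes\dots\otimes B_{\gamma_p}$ is a disjoint union of crystals $B_u\otimes T_\lambda$, indexed by $\mathbb Z^{p-\ell(u)}$. Here $u$ is the Demazure product of Lemma 4.5 for $\gamma_1,\dots,\gamma_p$. Tensor with $B_{\gamma_{p+1}}$.

- If $\gamma_{p+1}$ is not a simple root with index in $K$, then $u$ is unchanged and the index set gains a factor $\mathbb Z$.
- If $\gamma_{p+1}=\alpha_j$ with $j\in K$ and $us_j>u$, the first isomorphism in (8.1) replaces $B_u$ by $B_{us_j}$.
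- If $\gamma_{p+1}=\alpha_j$ with $j\in K$ and $us_j<u$, write $B_u\cong B_{us_j}\otimes B_j$ and use both isomorphisms. Then $u$ is unchanged and the index set gains a factor $\mathbb Z$.

With Lemma 4.5, this proves the decomposition into connected components. There is a single component exactly when $w=zv$, that is, when $w\in W_Kv$.

It remains to exclude automorphisms. Let $(j_1,\dots,j_r)$ be a reduced word of $z$, and let $x\in B_z=\mathbb Z^r$. The partial sums $\theta_p=\sum_{q\le p}x_q\alpha_{j_q}$ satisfy $\theta_p=s_{j_p}\theta_{p-1}+\sigma_p(x)\alpha_{j_p}$. Hence
$$-\operatorname{wt}x=\sum_{p}\sigma_p(x)\,s_{j_r}\cdots s_{j_{p+1}}\alpha_{j_p}.$$
The roots on the right are positive. If $\operatorname{wt}x=0$ and all $\varepsilon_j(x)\le0$, then all $\sigma_p(x)$ vanish, so $x=0$. Every automorphism of $B_z\otimes T_\lambda$ therefore fixes the element $x=0$. By connectedness it is the identity. ∎

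In particular, for every $w$ and every symmetrizable $\mathfrak g$, the unit is the only simple object of $\widetilde{\mathcal C}_w$ with weight $0$ and all $\varepsilon_j\le0$. A characterization of the unit of this kind, in classical finite types, is due to Matsuura and Nakashima [MN].
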